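\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\usepackage{amssymb}
\usepackage{amsrefs}

\begin{document}

\title{Selective separability of products of countable Fr\'echet-Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Laver model, every product of countably many countable
Fr\'echet-Urysohn spaces is mH-separable, and hence selectively separable.
This answers a question of Repov\v s and Zdomskyy. Under PFA, a product of
two such spaces is R-separable but need not be mH-separable, which answers a
question of Bardyla, Maesano and Zdomskyy. Martin's Axiom, and therefore PFA,
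gives three such spaces whose product is not selectively separable.
\end{abstract}

\maketitle

\section{Introduction}

A space is M-separable, or selectively separable, if for any dense sets $D_n$
($n\in\omega$) there are finite sets $F_n\subset D_n$ with dense union. It is
R-separable if the $F_n$ can be taken to be singletons, and H-separable if
they can be chosen so that each non-empty open set meets all but finitely many
of them. Asking for this last conclusion only when the $D_n$ are decreasing
defines the mH-separable, or wH-separable, spaces. These notions come from
\cite{Scheepers}, \cite{BBM} and \cite{GS}. An mH-separable space is
M-separable, as one sees by passing to the sets $\bigcup_{k\geq n}D_k$.
All spaces in this paper are Hausdorff.

A space is Fr\'echet-Urysohn if each point in the closure of a set is the
limit of a sequence from that set. Countable Fr\'echet-Urysohn spaces are
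M-separable \cite{BD1}, and indeed both R-separable and mH-separable
\cite{GS}. How much of this survives in a product depends on the set theory.
Barman and Dow showed that a product of two of them can fail to be M-separable
under CH \cite{BD1}, and that it is always M-separable under PFA \cite{BD2}.
Bardyla, Maesano and Zdomskyy \cite{BMZ} showed that a counterexample is
consistent with $\mathrm{MA}+\neg\mathrm{CH}$. In the Cohen model \cite{BD2}
and in the Miller model \cite{Dow25}, countable regular Fr\'echet-Urysohn
spaces have $\pi$-weight at most $\aleph_1<\mathfrak d$, so their finite
products are M-separable. That argument is not available in the Laver model,
where $\mathfrak b=\mathfrak d$, because there is always such a space with
$\pi$-weight at least $\mathfrak b$ \cite{Dow14}.

Repov\v s and Zdomskyy \cite{RZ} proved that in the Laver model the product of
two countable H-separable spaces is M-separable, and the conclusion was
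improved to mH-separable in \cite{BMZ}. This does not cover Fr\'echet-Urysohn
spaces, some of which fail to be H-separable in that model \cite{DP}.
Repov\v s and Zdomskyy asked whether the product of two countable
Fr\'echet-Urysohn spaces is M-separable in the Laver model. It is asked in
\cite{BMZ}*{Question 1.6} whether PFA makes such a product mH-separable, and
whether it makes it R-separable.

We answer these questions. In the Laver model every product of countably many
countable Fr\'echet-Urysohn spaces is mH-separable (Theorem \ref{mainLaver}).
Under PFA a product of two is R-separable (Theorem \ref{mainPFA}). Under MA
there are two whose product is not mH-separable, and three whose product is
not M-separable (Theorem \ref{mainMA}). The PFA theorem of Barman and Dow is
quoted in \cite{BMZ}*{Theorem 1.1} for any finite number of factors. Our
example shows that it is false in that form. The case of two factors, which is
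the one announced in the abstract of \cite{BD2}, is not affected.

Our starting point is the idea behind Dow's theorem on the Miller model
\cite{Dow25}. He reflects the space to an intermediate model and there chooses
one converging sequence that escapes countably many approximations to a new
open set. The rest of the iteration cannot undo this. A dense subset of a
product need not contain a sequence converging to a given point, so we use one
sequence in each factor, chosen so that together they escape countably many
boxes. The same choice of sequences is the topological ingredient of the PFA
result.

\section{Products in the Laver model}

The following theorem is the goal of this section. We first treat the topology,
in ZFC, and then the forcing.

\begin{theorem}[CH]\label{mainLaver}
After the countable support iteration of Laver forcing of length $\omega_2$,
every product of countably many countable Fr\'echet-Urysohn spaces is
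mH-separable.
\end{theorem}

Sequences indexed by an infinite set $L\subset\omega$ are allowed to repeat
their values. The first lemma is the usual argument for the M-separability of
countable Fr\'echet-Urysohn spaces (see \cite{BD1}).

\begin{lemma}\label{diagonal}
Let $x$ be a point of a Fr\'echet-Urysohn space $X$, let $L\subset\omega$ be
infinite, and let $E_j\subset X$ for $j\in L$. Assume that either
\begin{enumerate}
\item there are $w_j\in\overline{E_j}$ $(j\in L)$ converging to $x$, all
different from $x$ unless $x$ is isolated, or
\item every $E_j$ is dense.
\end{enumerate}
Then there are an infinite $L'\subset L$ and points $z_j\in E_j$ $(j\in L')$
converging to $x$, all different from $x$ unless $x$ is isolated.
\end{lemma}

\begin{proof}
Since $X$ is Fr\'echet-Urysohn, (2) implies (1), so assume (1). If $x$ is
isolated, then $x=w_j\in E_j$ for all but finitely many $j$. Otherwise choose
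open sets $O_j\ni w_j$ with $x\notin\overline{O_j}$. The closure of
$\bigcup_{j\in L}(E_j\cap O_j)$ contains every $w_j$, so it contains $x$, and
some sequence from this union converges to $x$. That sequence has only
finitely many terms in each $O_j$. Hence it has a subsequence whose terms come
from the sets $E_j\cap O_j$ for strictly increasing values of $j$.
\end{proof}

The next lemma is the main topological tool of the paper. A different point is
used for each coordinate, but at each index all of these points lie in the
same member of a prescribed finite family.

\begin{lemma}\label{cells}
Let $X=\prod_{i<m}X_i$, where $1\leq m<\omega$ and each $X_i$ is
Fr\'echet-Urysohn, and let $x\in X$. Let $L\subset\omega$ be infinite and, for
$j\in L$, let $\mathcal C_j$ be a finite family of subsets of $X$ with dense
union. Then there are an infinite $L'\subset L$, sets $C_j\in\mathcal C_j$,
and points $d^i_j\in C_j$ $(j\in L',\ i<m)$ such that, for each $i<m$, the
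sequence $\langle d^i_j(i):j\in L'\rangle$ converges to $x(i)$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ apply Lemma \ref{diagonal} to the sets
$\bigcup\mathcal C_j$. Now let $X=Y\times X_m$, where $Y=\prod_{i<m}X_i$, and
let $\rho$ and $\pi$ be the projections onto $Y$ and $X_m$.

Call a non-empty open set $O\subset X_m$ $j$-stable if, for each
$C\in\mathcal C_j$, either $O\cap\pi[C]=\emptyset$ or
$O\subset\overline{\pi[C]}$. Every non-empty open set has a $j$-stable subset.
To find one, go through the members $C$ of $\mathcal C_j$ in turn, and remove
$\overline{\pi[C]}$ from the current open set unless this would leave nothing.
So the union of the $j$-stable sets is dense. By Lemma \ref{diagonal} there
are an infinite $L_0\subset L$, $j$-stable sets $O_j$, and points $w_j\in O_j$
($j\in L_0$) converging to $x(m)$, all different from $x(m)$ unless that point
is isolated.

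For $j\in L_0$, the finite family
\[
 \{\rho[C\cap(Y\times O_j)]:C\in\mathcal C_j\}
\]
has dense union in $Y$. Apply the induction hypothesis to these families and
lift the resulting points to $X$. We obtain an infinite $L_1\subset L_0$, sets
$C_j\in\mathcal C_j$, and points $d^i_j\in C_j\cap(Y\times O_j)$
($j\in L_1$, $i<m$) whose $i$-th coordinates converge to $x(i)$. In particular
$\pi[C_j]$ meets $O_j$, and so $w_j\in\overline{\pi[C_j]}$ by stability.
A second application of Lemma \ref{diagonal}, with $E_j=\pi[C_j]$, gives an
infinite $L'\subset L_1$ and the remaining points $d^m_j\in C_j$.
\end{proof}

Fix $1\leq m<\omega$. The following definition describes how the open boxes of
the final model will be approximated from an intermediate model.

\begin{definition}
A system is a family $\mathcal U=\langle\mathcal U_s:s\in\omega^{<\omega}\rangle$
of finite subsets of $\mathcal P(\omega)^m$. A modulus is a function
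$\psi:\omega^{<\omega}\to\omega$.

Let $\ell\in\omega^\omega$ and $U=\langle U_i:i<m\rangle\in\mathcal P(\omega)^m$.
Say that $\ell$ traces $U$ through $(\mathcal U,\psi)$ if, for all but finitely
many $n$, the node $s=\ell\restriction n$ satisfies
\begin{enumerate}
\item $\psi(s)<\ell(n)$, and
\item there is an $A\in\mathcal U_s$ with $A_i\cap\psi(s)=U_i\cap\psi(s)$ for
all $i<m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{modulus}
Let $X_i$ $(i<m)$ be Fr\'echet-Urysohn spaces whose underlying sets are subsets
of $\omega$, and let $\langle D_n:n\in\omega\rangle$ be a decreasing sequence
of dense subsets of $X=\prod_{i<m}X_i$. For every system $\mathcal U$ there is
a modulus $\psi$ with the following property. If each $U_i$ is a non-empty open
subset of $X_i$ and $\ell$ traces $\langle U_i:i<m\rangle$ through
$(\mathcal U,\psi)$, then $\prod_{i<m}U_i$ meets $D_n\cap\ell(n)^m$ for all but
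finitely many $n$.
\end{lemma}

\begin{proof}
Let $\{B_k:k\in\omega\}$ be a list of subsets of $\omega$ that includes every
coordinate of every member of $\bigcup_s\mathcal U_s$. Let $\mathcal C_j$ be
the finite partition of $D_j$ in which $d$ and $d'$ lie in the same piece
exactly when
\[
 d(i)\in B_k\iff d'(i)\in B_k\qquad\text{for all } i<m \text{ and } k<j .
\]
For each $x\in X$, Lemma \ref{cells} provides an infinite set $L_x$, pieces
$C_{x,j}\in\mathcal C_j$, and points $d^i_{x,j}\in C_{x,j}$ ($j\in L_x$).
Write $z^i_{x,j}=d^i_{x,j}(i)$. Thus $\langle z^i_{x,j}:j\in L_x\rangle$
converges to $x(i)$.

Consider $s\in\omega^n$ and $A\in\mathcal U_s$. If $\prod_{i<m}A_i$ meets
$D_n$, fix a point $d_{s,A}$ in the intersection. If it does not, we attach to
$(s,A)$ one integer for each $x\in X\cap n^m$, as follows. Choose $j\in L_x$ so
large that $j\geq n$ and every $A_i$ is among $\{B_k:k<j\}$. Since
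$C_{x,j}\subset D_j\subset D_n$, a point of $C_{x,j}$ has, for some $i$, its
$i$-th coordinate outside $A_i$. By the definition of $\mathcal C_j$, the same
$i$ works for every point of $C_{x,j}$. Hence $z^i_{x,j}\notin A_i$, and this
is the integer that we attach. Let $\psi(s)$ be larger than the coordinates of
the points $d_{s,A}$ and larger than all the integers attached to the pairs
$(s,A)$, for $A\in\mathcal U_s$. There are only finitely many of these.

Now let $U$ and $\ell$ be as in the statement, and pick $x\in\prod_{i<m}U_i$.
Choose $n_0$ so that $x\in n_0^m$, so that $z^i_{x,j}\in U_i$ for all $i<m$ and
$j\in L_x\setminus n_0$, and so that the two tracing conditions hold for all
$n\geq n_0$. Let $n\geq n_0$, let $s=\ell\restriction n$, and let
$A\in\mathcal U_s$ agree with $U$ below $\psi(s)$. If $\prod_{i<m}A_i$ were
disjoint from $D_n$, then the integer attached to $(s,A)$ for $x$ would be an
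element of $U_i\setminus A_i$ below $\psi(s)$, for some $i$. This is
impossible, so $d_{s,A}$ is defined. Its coordinates are below
$\psi(s)<\ell(n)$, and therefore it belongs to
$D_n\cap\ell(n)^m\cap\prod_{i<m}U_i$.
\end{proof}

We turn to the forcing. A Laver tree is a subtree $T$ of $\omega^{<\omega}$
with a node, its stem, that is comparable with every node of $T$, and such that
every node extending the stem has infinitely many immediate successors in $T$.
For $t\in T$, the tree $T_t$ consists of the nodes comparable with $t$. Let
$P=P_{\omega_2}$ be the countable support iteration of this poset over a model
$V$ of CH, let $G$ be $P$-generic, and let $G_\alpha$ be its restriction to
$P_\alpha$. If $q\in P$ and $T\subset q(0)$ is a Laver tree, then $q[T]$
denotes the condition obtained by replacing $q(0)$ with $T$.

We use these standard facts (see \cite{Laver}*{Lemmas 10 and 11} and
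\cite{Abraham}). The poset $P$ preserves cardinals. If $\alpha\leq\omega_2$ has
uncountable cofinality, then each real in $V[G_\alpha]$ lies in $V[G_\beta]$
for some $\beta<\alpha$. For $\alpha<\omega_2$, the model $V[G_\alpha]$
satisfies CH, and $V[G]$ is a generic extension of it by the poset $P$ as
defined in $V[G_\alpha]$.

In place of the preservation lemmas of \cite{Dow25} we use
\cite{Laver}*{Lemma 14}, in the form stated in \cite{MT}*{Section 3}. We have
identified $2^\omega$ with $\mathcal P(\omega)^m$ by interleaving.

\begin{proposition}[Laver]\label{laver}
Suppose that $p\in P$ forces that $\dot U\in\mathcal P(\omega)^m$. Then there
are $q\leq p$ and a system $\mathcal U$ such that the following holds for every
$s\in q(0)$ extending the stem and every $k\in\omega$. For all but finitely
many immediate successors $t$ of $s$ in $q(0)$,
\[
 q[q(0)_t]\Vdash(\exists A\in\check{\mathcal U}_s)(\forall i<m)\ \
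 A_i\cap k=\dot U_i\cap k .
\]
\end{proposition}

Combining this proposition with reflection is the method of \cite{MT} and
\cite{RZ}. We need it in the following form, in which the modulus is chosen
after the system.

\begin{lemma}\label{trace}
In $V[G]$, let $\Psi$ be any function that assigns a modulus to each system.
Then there is an $\ell\in\omega^\omega$ such that every
$U\in\mathcal P(\omega)^m$ is traced by $\ell$ through
$(\mathcal U,\Psi(\mathcal U))$ for some system $\mathcal U$.
\end{lemma}

\begin{proof}
Systems and moduli are coded by reals, and each intermediate model has only
$\aleph_1$ many reals. So in $V[G]$ there is a continuous strictly increasing
sequence $\langle\alpha_\xi:\xi\leq\omega_1\rangle$ in $\omega_2$ such that
$\Psi(\mathcal U)\in V[G_{\alpha_{\xi+1}}]$ for every system
$\mathcal U\in V[G_{\alpha_\xi}]$ and $\xi<\omega_1$. The model
$W=V[G_{\alpha_{\omega_1}}]$ is then closed under $\Psi$. From now on we regard
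$W$ as the ground model, and $V[G]$ as its extension by $P$. Let $\ell$ be the
Laver real added at the first step of this extension. Fix a name $\dot\Psi$ for
$\Psi$ and a condition $p_0$ in the generic filter forcing that $\dot\Psi$
sends each ground model system to a ground model modulus.

Let $\dot U$ be a name for an element of $\mathcal P(\omega)^m$ and let
$p\leq p_0$. By genericity, it is enough to find a system $\mathcal U$ and an
extension of $p$ forcing that $\dot\ell$ traces $\dot U$ through
$(\mathcal U,\dot\Psi(\mathcal U))$. Take $q\leq p$ and $\mathcal U$ from
Proposition \ref{laver}. Then take $r\leq q$ and a modulus $\psi\in W$ such
that $r\Vdash\dot\Psi(\mathcal U)=\psi$.

Let $s\in r(0)$ extend the stem of $r(0)$. Call an immediate successor
$t=s^\frown j$ of $s$ in $r(0)$ good if $j>\psi(s)$ and $q[q(0)_t]$ forces that
some member of $\mathcal U_s$ agrees with $\dot U$ below $\psi(s)$. All but
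finitely many immediate successors of $s$ in $r(0)$ are good. Let $T$ consist
of those nodes of $r(0)$ all of whose initial segments properly extending the
stem are good. Then $T$ is a Laver tree with the same stem, and $r[T]\leq r$.

Suppose that $r[T]$ belongs to a generic filter. The corresponding Laver real
$\ell$ is a branch of $T$, and $q$ belongs to the filter. Hence $q[q(0)_t]$
belongs to the filter for each initial segment $t$ of $\ell$. For every $n$
that is at least the length of the stem of $T$, the node
$t=\ell\restriction(n+1)$ is good, and this gives both tracing conditions at
$n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainLaver}]
Work in $V[G]$. First let $X=\prod_{i<m}X_i$ be a finite product of countable
Fr\'echet-Urysohn spaces, each with underlying set contained in $\omega$. Let
$\langle D_n:n\in\omega\rangle$ be a decreasing sequence of dense sets. For
each system $\mathcal U$, let $\Psi(\mathcal U)$ be a modulus given by Lemma
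\ref{modulus}. Take $\ell$ from Lemma \ref{trace}, and put
$F_n=D_n\cap\ell(n)^m$. By these two lemmas, every non-empty open box meets all
but finitely many of the finite sets $F_n$.

Now let $\langle D_n:n\in\omega\rangle$ be a decreasing sequence of dense sets
in a product $\prod_{i\in\omega}X_i$. For each $m\geq1$, the finite case gives
finite sets $F^m_n\subset D_n$ whose projections witness mH-separability for
the projections of the $D_n$ to $\prod_{i<m}X_i$. A basic open set depends on
finitely many coordinates, so the sets $F_n=\bigcup_{1\leq m\leq n}F^m_n$ are
as required.
\end{proof}

\section{Products of two spaces under PFA}

In this section we strengthen the conclusion of the theorem of Barman and Dow
from M-separable to R-separable.

\begin{theorem}[PFA]\label{mainPFA}
The product of two countable Fr\'echet-Urysohn spaces is R-separable.
\end{theorem}

The outline is that of \cite{BD2}: two orthogonal families of sequences are not
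countably separated, and so they contain a Luzin gap. The new difficulty is to
find the gap inside a set having just one point from each $D_n$. We do this by
first choosing those points with Cohen forcing. We will use the following
result of Todorcevic \cite{Todorcevic}*{Theorem 4.4 and Section 8}, which is
the forcing used to derive OCA from PFA.

\begin{proposition}[Todorcevic]\label{oca}
If an open graph on a separable metrizable space is not countably chromatic,
then there is a proper poset that adds an uncountable clique to it.
\end{proposition}

Fix countable Fr\'echet-Urysohn spaces $X_0$ and $X_1$, dense sets
$D_n\subset X_0\times X_1$, and a point $x\in X_0\times X_1$. It suffices to
find $\Gamma\in\prod_nD_n$ with $x$ in the closure of its range. Indeed, we can
then split $\omega$ into infinite sets, one for each point of $X_0\times X_1$,
and make such a choice on each of them.

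Let $E=\{(n,d):n\in\omega,\ d\in D_n\}$. A partial selector is an infinite
subset of $E$ that is the graph of a function. For $i<2$, let $\mathcal S_i$ be
the set of partial selectors $a$ such that
$\langle a(n)(i):n\in\operatorname{dom}(a)\rangle$ converges to $x(i)$. If some
$a\in\mathcal S_0$ and $b\in\mathcal S_1$ have infinite intersection, then the
values of $a\cap b$ converge to $x$, and any $\Gamma$ extending $a\cap b$ will
do. So we assume that all these intersections are finite. Put
\[
 \mathcal X=\{(a,b)\in\mathcal S_0\times\mathcal S_1:a\cap b=\emptyset\},
\]
with the topology inherited from $\mathcal P(E)^2$. Call
$\mathcal Y\subset\mathcal X$ small if there is an $n$ such that
$\operatorname{dom}(a\cap b')\subset n$ for all $(a,b),(a',b')\in\mathcal Y$.

\begin{claim}\label{notsmall}
$\mathcal X$ is not a countable union of small sets.
\end{claim}

\begin{proof}[Proof of Claim]
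Suppose that $\mathcal X=\bigcup_k\mathcal Y_k$, with each $\mathcal Y_k$
small, and let $R_k=\bigcup\{a:(a,b)\in\mathcal Y_k\}$. For
$(a,b)\in\mathcal Y_k$ we have that $a\subset R_k$ and that $b\cap R_k$ is
finite. Let $\mathcal C_j$ be the finite partition of $D_j$ in which the piece
containing $d$ is determined by $\{k<j:(j,d)\in R_k\}$. Apply Lemma \ref{cells}
to get $L'$ and the points $d^0_j,d^1_j$, and put
\[
 a=\{(j,d^0_j):j\in L'\},\qquad b=\{(j,d^1_j):j\in L'\}.
\]
Then $a\in\mathcal S_0$ and $b\in\mathcal S_1$. After removing finitely many
elements from $L'$, we have $(a,b)\in\mathcal X$, say $(a,b)\in\mathcal Y_k$.
Since $a\subset R_k$, and since $d^0_j$ and $d^1_j$ lie in the same piece of
$\mathcal C_j$, we get $(j,d^1_j)\in R_k$ for all $j\in L'$ above $k$. So
$b\cap R_k$ is infinite, a contradiction.
\end{proof}

For $\Gamma\in\prod_nD_n$, regarded as a subset of $E$, define a graph
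$K_\Gamma$ on $\mathcal X$ by joining $(a,b)$ to $(a',b')$ when
\[
 \Gamma\cap\bigl((a\cap b')\cup(a'\cap b)\bigr)\neq\emptyset .
\]
This graph is open, and it has no loops because $a\cap b=\emptyset$ for
$(a,b)\in\mathcal X$. Let $\mathbb C=\bigcup_k\prod_{n<k}D_n$, ordered by
extension, and let $\dot\Gamma$ name the union of its generic filter. The poset
$\mathbb C$ is countable. In the next claim $\mathcal X$ is the ground model
set.

\begin{claim}\label{cohen}
$\mathbb C$ forces that the graph $K_{\dot\Gamma}$ on $\mathcal X$ is not
countably chromatic.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $\gamma_0$ forces that $\dot\chi:\mathcal X\to\omega$ gives
different values to adjacent vertices. The countably many sets
\[
 \mathcal Y_{\gamma,k}=\{\xi\in\mathcal X:\gamma\Vdash\dot\chi(\xi)=k\}
 \qquad(\gamma_0\subset\gamma\in\mathbb C,\ k\in\omega)
\]
cover $\mathcal X$. By Claim \ref{notsmall}, some $\mathcal Y_{\gamma,k}$ has
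members $(a,b)$ and $(a',b')$ for which there is $(n,d)\in a\cap b'$ with
$n\geq|\gamma|$. An extension of $\gamma$ with value $d$ at $n$ forces that
these two vertices are adjacent and have the same color, a contradiction.
\end{proof}

\begin{claim}\label{clique}
There is a $\Gamma\in\prod_nD_n$ such that $K_\Gamma$ has an uncountable
clique.
\end{claim}

\begin{proof}[Proof of Claim]
By Claim \ref{cohen} and Proposition \ref{oca}, there are a proper iteration
$\mathbb C*\dot{\mathbb Q}$ and names $\dot\xi_\alpha$ ($\alpha<\omega_1$)
that are forced to be pairwise adjacent vertices of $K_{\dot\Gamma}$. For each
$n$, the conditions deciding $\dot\Gamma(n)$ are dense. For
$\alpha<\beta<\omega_1$, so are the conditions that decide $\dot\xi_\alpha$,
$\dot\xi_\beta$, and an element of $\dot\Gamma$ witnessing that they are
adjacent. By PFA some filter meets all of these sets. The values that it
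decides give $\Gamma$ and the clique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainPFA}]
Take $\Gamma$ and a clique $\{(a_\alpha,b_\alpha):\alpha<\omega_1\}$ from Claim
\ref{clique}. Suppose that an open box $U_0\times U_1$ containing $x$ misses
the range of $\Gamma$. Let $R=\{(n,d)\in\Gamma:d(0)\in U_0\}$. If $(n,d)\in R$,
then $d(1)\notin U_1$. So for each $\alpha$ both
$(a_\alpha\cap\Gamma)\setminus R$ and $b_\alpha\cap R$ are finite. Choose $k$
such that, for uncountably many $\alpha$, these two sets are contained in
$\Gamma\restriction k$. Among those indices choose $\alpha\neq\beta$ with
\[
 a_\alpha\cap(\Gamma\restriction k)=a_\beta\cap(\Gamma\restriction k).
\]
An element of $\Gamma\cap a_\alpha\cap b_\beta$ cannot lie in
$\Gamma\restriction k$, since it would then belong to $a_\beta\cap b_\beta$.
It cannot lie outside $\Gamma\restriction k$, since it would then be both in
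$R$ and not in $R$. So $\Gamma\cap a_\alpha\cap b_\beta$ is empty, and by
symmetry so is $\Gamma\cap a_\beta\cap b_\alpha$. This contradicts the
adjacency of the two vertices. Therefore $x$ is in the closure of the range of
$\Gamma$.
\end{proof}

\section{Products under Martin's Axiom}

In this section we show that MA, and so PFA, refutes both mH-separability for
two factors and M-separability for three. As in the random real example of
\cite{Dow25}, we refine metrizable topologies by clopen sets that keep the
necessary sequences converging. The counterexamples with two factors in
\cite{BD1} and \cite{BMZ} also arise from recursions of this kind, and the one
in \cite{BMZ} needs an extra hypothesis to separate two orthogonal families.
We show that MA alone provides the weaker separations that our examples need.

Here an infinite set converges to $y$ if it is almost contained in each
neighborhood of $y$. The first lemma is a simplified form of the main recursive
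step in \cite{DP}.

\begin{lemma}\label{refine}
Let $\sigma\subset\tau$ be topologies on a countably infinite set $N$, with
$\sigma$ metrizable. Let $\mathcal A$ be a family of fewer than $\mathfrak b$
infinite $\tau$-converging sets, and let $B\subset N$ have finite intersection
with each of them. Then there is a partition of $N$ such that, in the topology
generated by $\tau$ and the pieces of the partition, $B$ is closed and discrete
and every member of $\mathcal A$ still converges.
\end{lemma}

\begin{proof}
Identify $N$ with $\omega$. For $y\in N$, fix a decreasing $\sigma$-neighborhood
base $\{O_k:k\in\omega\}$ at $y$ with $O_0=N$. A member of $\mathcal A$ that
converges to $y$ has finite intersection with each $O_k\setminus O_{k+1}$.
Since $|\mathcal A|<\mathfrak b$, there is a $g\in\omega^\omega$ such that all
these members are almost contained in
\[
 I_y=\bigcup_{k\in\omega}\bigl(g(k)\cap(O_k\setminus O_{k+1})\bigr)\setminus B .
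\]
The set $I_y$ is almost contained in each $\sigma$-neighborhood of $y$, so
$I_y\cap I_{y'}$ is finite for $y\neq y'$. After removing a finite set from
each $I_y$, we may assume that they are pairwise disjoint and that all elements
of $I_y$ are greater than $y$.

Call $y$ the parent of $z$ if $z\in I_y$. Passing repeatedly from a point to
its parent leads in finitely many steps to a point with no parent, which we
call its root. Partition $N$ according to roots. Each $I_y$ is contained in the
piece containing $y$, so the members of $\mathcal A$ still converge. Points of
$B$ have no parent, so each piece contains at most one of them. Hence $B$
becomes closed and discrete.
\end{proof}

Part (1) of the next lemma is the theorem of Avil\'es and Todorcevic \cite{AT}
that MA excludes triple gaps of small size. We include the proof, since it is
the reason that three factors behave differently from two.

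\begin{lemma}[MA]\label{split}
Let $F=\bigcup_nF_n$, where the $F_n$ are finite and each point lies in only
finitely many of them. Let $\mathcal F_0,\mathcal F_1,\mathcal F_2$ be families
of fewer than $\mathfrak c$ subsets of $F$ such that $a\cap b$ is finite
whenever $a\in\mathcal F_i$, $b\in\mathcal F_k$ and $i\neq k$.
\begin{enumerate}
\item There is a partition $F=P_0\cup P_1\cup P_2$ such that $P_i\cap a$ is
finite for all $i<3$ and $a\in\mathcal F_i$.
\item There are an infinite $K\subset\omega$ and a partition
$\bigcup_{n\in K}F_n=Q_0\cup Q_1$ such that $Q_i\cap a$ is finite for all $i<2$
and $a\in\mathcal F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial if $F$ is finite, so identify $F$ with $\omega$. Below,
$u_i$ always denotes the union of a finite subfamily of $\mathcal F_i$. Thus
$u_i\cap u_k$ is finite for $i\neq k$.

For (1), a condition is a tuple $(s,u_0,u_1,u_2)$ with $s\in3^{<\omega}$ and
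$u_0\cap u_1\cap u_2\subset|s|$. It is extended by $(s',u'_0,u'_1,u'_2)$ if
$s\subset s'$, $u_i\subset u'_i$ for $i<3$, and $z\notin u_{s'(z)}$ whenever
$|s|\leq z<|s'|$. Since no $z\geq|s|$ lies in all three sets $u_i$, we can
always lengthen $s$ as much as we like. It follows that the conditions with
$u_i\cap u_k\subset|s|$ for all $i\neq k$ are dense. Two conditions of this
kind with the same $s$ are compatible. Indeed, a point belonging to all three
sets $u_i\cup u'_i$ belongs to two of the $u_i$ or to two of the $u'_i$, and so
it is less than $|s|$. Thus the poset is ccc. For $a\in\mathcal F_i$, the
conditions with $a\subset u_i$ are dense: first lengthen $s$ past the finite
sets $(u_i\cup a)\cap u_k$, $k\neq i$, and then add $a$ to $u_i$. A filter that
meets these dense sets, and that contains conditions with arbitrarily long $s$,
gives a function $g:\omega\to3$. Put $P_i=g^{-1}(i)$. If a condition in the
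filter has $a\subset u_i$, then $P_i\cap a\subset|s|$.

For (2), a condition is a tuple $(e,s,u_0,u_1)$ with $e\subset\omega$ finite
and $s:\bigcup_{n\in e}F_n\to2$. An extension $(e',s',u'_0,u'_1)$ must contain
it in each coordinate and must satisfy $z\notin u_{s'(z)}$ for all
$z\in\operatorname{dom}(s')\setminus\operatorname{dom}(s)$. Conditions with the
same $e$ and $s$ are compatible, so this poset is also ccc. Any
$a\in\mathcal F_i$ can be added to $u_i$. All but finitely many $F_n$ miss the
finite set $u_0\cap u_1$, and any such $n$ can be added to $e$, with a suitable
extension of $s$. Take a filter meeting the corresponding dense sets. Let $K$
be the union of its first coordinates, let $g$ be the union of its second
coordinates, and put $Q_i=g^{-1}(i)$.
\end{proof}

Assume MA for the rest of the construction, so that
$\mathfrak p=\mathfrak b=\mathfrak c$. Choose pairwise disjoint countable dense
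sets $N_j\subset(2^\omega)^3$ ($j\in\omega$) so that each of the three
projections $\pi_i$ is one-to-one on $N=\bigcup_jN_j$. This can be done one
point at a time, since at each step only finitely many values of each
coordinate have to be avoided. For $i<3$, let $\sigma_i$ be the topology on $N$
that makes $\pi_i$ an embedding into $2^\omega$.

Call a subset of $N$ vertical if it is contained in a single $N_j$, and
horizontal if it has finite intersection with every $N_j$. Every infinite
subset of $N$ has an infinite subset of one of these two kinds.

For $i<3$ and $\alpha\leq\mathfrak c$ we define a zero-dimensional topology
$\tau^\alpha_i\supset\sigma_i$ on $N$ and a family $\mathcal A^\alpha_i$ of
infinite subsets of $N$, both increasing with $\alpha$, such that
\begin{enumerate}
\item[(a)] the weight of $\tau^\alpha_i$ and the cardinality of
$\mathcal A^\alpha_i$ are at most $|\alpha|+\aleph_0$,
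\item[(b)] every member of $\mathcal A^\alpha_i$ converges in $\tau^\alpha_i$,
\item[(c)] every member of $\mathcal A^\alpha_i$ is either vertical, or is
horizontal and is closed and discrete in $\tau^\alpha_k$ for both $k\neq i$.
\end{enumerate}
The limit in (b) never changes, because it is the $\sigma_i$-limit.

Start with $\tau^0_i=\sigma_i$. For each $j$ and each $(y_0,y_1,y_2)\in N^3$,
choose an infinite subset of $N_j$ that converges in $(2^\omega)^3$ to
$(\pi_0(y_0),\pi_1(y_1),\pi_2(y_2))$. It converges to $y_i$ in $\sigma_i$ for
each $i$. Let each $\mathcal A^0_i$ be the family of all the chosen sets. At a
limit stage take the union of the earlier families, and the topology generated
by the earlier topologies. This preserves (a)--(c).

For the successor stages, list in order type $\mathfrak c$ all objects of the
following two kinds: triples $(i,A,y)$ with $i<3$, $A\subset N$ and
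$y\in N\setminus A$, and sequences $\langle F_n:n\in\omega\rangle$ of finite
sets with $F_n\subset\bigcup_{j\geq n}N_j$. We pass from $\alpha$ to $\alpha+1$
by treating the object with index $\alpha$. Whatever is not mentioned below is
left unchanged.

Suppose that the object is $(i,A,y)$. If $y$ is not in the
$\tau^\alpha_i$-closure of $A$, do nothing. Otherwise, since $\tau^\alpha_i$
has weight less than $\mathfrak p$, some infinite $a\subset A$ converges to $y$
in $\tau^\alpha_i$. We may take $a$ to be vertical or horizontal. Add $a$ to
$\mathcal A^\alpha_i$. If $a$ is vertical, this completes the stage. If $a$ is
horizontal, let $k\neq i$ and $b\in\mathcal A^\alpha_k$. By (c), the set $b$ is
either vertical, or closed and discrete in $\tau^\alpha_i$. In both cases
$a\cap b$ is finite. So for each $k\neq i$ we can apply Lemma \ref{refine} to
$\tau^\alpha_k$ and $\mathcal A^\alpha_k$, with $B=a$, to obtain
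$\tau^{\alpha+1}_k$.

Suppose that the object is $\langle F_n:n\in\omega\rangle$. The set
$F=\bigcup_nF_n$ is horizontal, and each point lies in only finitely many
$F_n$. Let $a\in\mathcal A^\alpha_i$ and $b\in\mathcal A^\alpha_k$, where
$i\neq k$. If $a$ is vertical, then $a\cap F$ is finite. If not, then $a\cap b$
is finite by (b) and (c). So Lemma \ref{split} applies to the families
$\mathcal F_i=\{a\cap F:a\in\mathcal A^\alpha_i\}$. It gives $P_0,P_1,P_2$ and
$K,Q_0,Q_1$. Put $Q_2=\emptyset$. For each $i<3$, apply Lemma \ref{refine} to
$\tau^\alpha_i$ and $\mathcal A^\alpha_i$, with $B=P_i\cup Q_i$, to obtain
$\tau^{\alpha+1}_i$.

Each application of Lemma \ref{refine} adds countably many clopen sets, so
(a)--(c) hold at $\alpha+1$ in both cases. This completes the recursion. Let
$X_i=(N,\tau^{\mathfrak c}_i)$.

\begin{claim}\label{frechet}
Each $X_i$ is Fr\'echet-Urysohn.
\end{claim}

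\begin{proof}[Proof of Claim]
Let $y\notin A$ be in the closure of $A$ in $X_i$. Then $y$ was also in the
closure of $A$ at the stage when $(i,A,y)$ was treated. At that stage we added
to the $i$-th family a subset of $A$ converging to $y$. By (b), it still
converges to $y$ in $X_i$.
\end{proof}

\begin{claim}\label{dense}
For each $j$, the set $\{(z,z,z):z\in N_j\}$ is dense in
$X_0\times X_1\times X_2$.
\end{claim}

\begin{proof}[Proof of Claim]
Given $(y_0,y_1,y_2)\in N^3$, at stage $0$ we put into all three families an
infinite set $a\subset N_j$ that converges to $y_i$ in $\sigma_i$ for each $i$.
By (b), it converges to $y_i$ in $X_i$. So $\{(z,z,z):z\in a\}$ converges to
$(y_0,y_1,y_2)$.
\end{proof}

\begin{theorem}[MA]\label{mainMA}
There are countable zero-dimensional Fr\'echet-Urysohn spaces $X_0$, $X_1$,
$X_2$ such that $X_0\times X_1$ is not mH-separable and
$X_0\times X_1\times X_2$ is not M-separable.
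\end{theorem}

\begin{proof}
The spaces just constructed are Fr\'echet-Urysohn by Claim \ref{frechet}. By
Claim \ref{dense}, the decreasing sets
\[
 D_n=\Bigl\{(z,z,z):z\in\bigcup_{j\geq n}N_j\Bigr\}
 \quad\text{and}\quad
 D'_n=\Bigl\{(z,z):z\in\bigcup_{j\geq n}N_j\Bigr\}
\]
are dense in $X_0\times X_1\times X_2$ and in $X_0\times X_1$, respectively.
A choice of finite subsets of the $D_n$, or of the $D'_n$, corresponds to one
of the listed sequences $\langle F_n:n\in\omega\rangle$. Let $P_i$, $Q_i$ and
$K$ be the sets obtained when that sequence was treated. Both $P_i$ and $Q_i$
are subsets of a closed discrete subset of $X_i$, so they are closed. They are
horizontal, so their complements are not empty.

The non-empty open box $\prod_{i<3}(N\setminus P_i)$ contains no point
$(z,z,z)$ with $z\in\bigcup_nF_n$. Hence the triple product is not M-separable.
The non-empty open box $(N\setminus Q_0)\times(N\setminus Q_1)$ misses
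$\{(z,z):z\in F_n\}$ for every $n$ in the infinite set $K$. Hence
$X_0\times X_1$ is not mH-separable.
\end{proof}

\begin{corollary}[PFA]
There is a countable zero-dimensional Fr\'echet-Urysohn space $X$ such that
$X^2$ is R-separable but not mH-separable, and $X^3$ is not M-separable.
\end{corollary}

\begin{proof}
Let $X$ be the topological sum of the three spaces from Theorem \ref{mainMA}.
Both M-separability and mH-separability pass to clopen subspaces, so $X^2$ is
not mH-separable and $X^3$ is not M-separable. By Theorem \ref{mainPFA}, $X^2$
is R-separable.
\end{proof}

We end with two problems that these results leave open.

\begin{question}
Is it consistent that every product of two countable Fr\'echet-Urysohn spaces
is both R-separable and mH-separable? Does this hold in the Laver model?
\end{question}

\begin{question}
Is it consistent that every product of three countable Fr\'echet-Urysohn spaces
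is M-separable, while some product of four is not?
\end{question}

\end{document}
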